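\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\stmt}[2]{\par\medskip\noindent\textsc{#1} {\itshape #2}\par\medskip}
\newcommand{\pf}{\noindent\textit{Proof.} }
\begin{document}
\title{Pair potentials with an extra integral of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract} A system of $n\geq 3$ equal particles on a line, with an even meromorphic pair potential, is integrable by integrals polynomial in the momenta only for the Calogero-Moser potentials and for one quartic family with $n=3$. The degrees of the integrals are unrestricted. Unless the potential is an inverse square plus a polynomial, one integral beyond energy and momentum already forces it to be a Weierstrass function, possibly degenerate. On a circle this last conclusion holds for all potentials meromorphic near the real axis, and for quantum as well as classical particles.

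\section{Introduction}

It has been known since the work of Calogero [3] and Moser [10] (see the survey [11]) that the system of $n\geq3$ particles with Hamiltonian
$$H=\tfrac12\sum_{i=1}^n p_i^2+V(x),\qquad V(x)=\sum_{i<j}u(x_i-x_j),\eqno(1)$$
is integrable when $u$ is a multiple of a Weierstrass function or of one of its degenerations. The converse problem is to find all even $u$ for which (1) is integrable by integrals polynomial in the momenta. It has been solved when one of the integrals is a symmetric cubic: see Pidkuiko and Stepin [13], Braden [2] and, for quantum particles, Oshima and Sekiguchi [12]. That case comes down to the functional equation
$$\begin{vmatrix}1&1&1\\ u(z_1)&u(z_2)&u(z_3)\\ u'(z_1)&u'(z_2)&u'(z_3)\end{vmatrix}=0\quad\hbox{for } z_1+z_2+z_3=0.\eqno(2)$$
For integrals of unrestricted degree, the earlier results known to me concern special potentials. Kozlov [7] excluded complete integrability on a circle for nonconstant potentials without real singularities, and Yoshida [15] treated three particles with a power law. Here the problem is solved for every $n\geq 3$ and every even $u$ meromorphic in $\C$.

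An \emph{integral} will mean a polynomial in $p$ which Poisson commutes with $H$ and whose coefficients are holomorphic in some ball of $x$-space. No global behavior or symmetry is required of it. A \emph{quantum integral} is a differential operator with such coefficients which commutes with $-\frac12\hbar^2\sum\partial_{x_i}^2+V$, for a fixed $\hbar\neq0$. An integral of either kind is \emph{trivial} if it is a polynomial in the energy $H$ and the total momentum $P=\sum p_i$.

For a discrete subgroup $L$ of $\C$, let $\wp_L$ be the Weierstrass function if $L$ has rank 2, the function $(\pi/\omega)^2\sin^{-2}(\pi z/\omega)$ if $L=\mathbb{Z}\omega$ has rank 1, and $z^{-2}$ if $L=0$. Throughout, $n\geq3$ and $u$ is even.

\stmt{Theorem A}{Let $u=a\wp_L+v$, with $v$ entire and $v(z+\omega)-v(z)$ a polynomial for each $\omega$ in $L$. If (1) has a nontrivial integral, classical or quantum, then $v$ is a polynomial.}

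The proof uses Wiman-Valiron theory to pass to a limit system with exponential interaction.

To bring an arbitrary meromorphic $u$ to the form in Theorem A we adapt an idea of Gallagher [5]. For certain differential equations, a finite supply of Laurent series solutions makes every meromorphic solution with enough poles periodic [4]. Gallagher observed that finiteness can be dispensed with. If the shape of the series gives a symmetry about each pole, then two poles give a period. We apply this to the Laurent series of an integral along a polar hyperplane of $V$. These series contain arbitrary functions, but their leading terms are always symmetric in the hyperplane. Two parallel hyperplanes make the top-degree part of the integral periodic, and the next terms then produce periods for $u$ itself. The result is:

\stmt{Theorem B}{Let $u$ be meromorphic in $\C$. If (1) has a nontrivial integral, then either $u=a\wp_L+b$ with constants $a,b$, or $u$ is $az^{-2}$ plus a polynomial.}

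For example, the Lennard-Jones potential $z^{-12}-z^{-6}$ and the potentials $e^{-z^2}$, $\cosh^{-2}z$ and $(1+z^2)^{-1}$ have only trivial integrals, for every $n\geq3$.

Call (1) \emph{integrable} if, for some $l$ with $1\leq l\leq n$, it has $2n-l$ functionally independent integrals on a common ball, the first $l$ of which commute with all of them. The case $l=n$ is Liouville integrability, and smaller $l$ allows for superintegrable systems. Theorem B and differential Galois theory give the classification:

\stmt{Theorem C}{For $u$ meromorphic in $\C$, the system (1) is integrable exactly in the following cases, where $a,b,c,d$ are constants:\\
(i) $u=a\wp_L+b$;\\
(ii) $u=az^{-2}+b+cz^2$;\\
(iii) $n=3$ and $u=az^{-2}+b+cz^2+dz^4$.}

The integrability of these systems is known; what is new is that there are no others.

The \emph{leading form} of an integral is its part of top degree in $p$, or its principal symbol. A polynomial in $\sum p_i$ and $\sum p_i^2$ will be called \emph{radial}. When the leading form does not depend on $x$, we need no global hypothesis on $u$, and quantum integrals can be included:

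\stmt{Theorem D}{Let $u$ be meromorphic in a disc about $0$. If (1) has an integral, classical or quantum, whose leading form is independent of $x$ and not radial, then $u$ is $a\wp_L$ plus a polynomial.}

This settles the problem for particles on a circle:

\stmt{Theorem E}{Let $u$ be $2\pi$-periodic and meromorphic near $\mathbb{R}$. In both the classical and the quantum case, (1) has a nontrivial integral with coefficients meromorphic near $\mathbb{R}^n$ and $2\pi$-periodic in each variable if and only if $u=a\wp_L+b$.}

Three questions are left open. For $n\geq4$ and $u$ equal to $az^{-2}$ plus a polynomial of degree at least 4, we exclude integrability but not a single nontrivial integral. For quantum particles on the line, and for nonperiodic potentials not assumed meromorphic in $\C$, we prove only what is in Theorems A and D.

\section{Integrals and their limits}

In this section $V$ may be any holomorphic function invariant under simultaneous translation of the $x_i$. Put $D=p\cdot\partial_x$ and
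$$X=D-\sum_{|\gamma|\ \mathrm{odd}}\frac{(i\hbar/2)^{|\gamma|-1}}{\gamma!}\,(\partial_x^\gamma V)\,\partial_p^\gamma .$$
For $\hbar=0$ this is the Hamiltonian vector field $D-\nabla V\cdot\partial_p$. For $\hbar\neq0$ we identify an operator with its Weyl symbol. By Moyal's formula, the integrals in either case are the solutions of $XF=0$.

Let $F$ have degree $N$ in $p$, and let $F_d$ be its homogeneous part of degree $d$. Then $XF=0$ reads
$$DF_d=\nabla V\cdot\partial_pF_{d+2}+\hbar^2(\hbox{terms linear in }F_{d+4},F_{d+6},\dots).\eqno(3)$$
In particular $DF_N=0$, and the even and odd parts of $F$ in $p$ are integrals. Given a nontrivial integral, we can subtract trivial ones and then discard one parity to reach $F=F_N+F_{N-2}+\cdots$ with $F_N$ not radial. Such an $F$ will be called \emph{reduced}.

The first lemma is a classical fact about Killing tensors.

\stmt{Lemma 1}{Let $G$ be homogeneous of degree $d$ in $p$. Each $x$-derivative of order $d+1$ of a coefficient of $G$ is a fixed linear combination of derivatives of order $d$ of the coefficients of $DG$. In particular, if $DG=0$ then $G$ is a polynomial of degree at most $d$ in $x$.}

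\pf By Taylor expansion at an arbitrary point, it is enough that $D$ be injective on polynomials $G$ of bidegree $(d+1,d)$ in $(x,p)$. Use the inner product for which differentiation in a variable is adjoint to multiplication by it. Then $D^*=x\cdot\partial_p$ and $D^*D-DD^*=x\cdot\partial_x-p\cdot\partial_p$. Hence $\|DG\|^2=\|D^*G\|^2+\|G\|^2$.

\medskip
Suppose a $\C$-algebra of functions contains $V$ and $1$, is closed under differentiation, and contains each function whose first derivatives it contains. By (3), Lemma 1 and descending induction, it contains the coefficients of every integral. In particular, an integral of (1) continues analytically along every path avoiding the poles of $V$. So if there is a nontrivial integral on one ball, there is one of the same degree on every ball free of poles.

For nonzero complex $\varepsilon,\mu$, the substitution $F(x^0+\varepsilon x,\sqrt\mu\,p)$ turns the integrals for $V$ and $\hbar$ into those for
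$$V(x^0+\varepsilon x)/\mu\quad\hbox{and}\quad\hbar/(\varepsilon\sqrt\mu).\eqno(4)$$
It preserves degree, triviality and commutation.

\stmt{Lemma 2}{Let $V_k\to V$ locally uniformly in a ball, and let $\hbar_k\to0$. Let $\mathcal A_k$ be a $t$-dimensional space of integrals of degree at most $N$ for $V_k$ and $\hbar_k$. Along a subsequence, suitable bases of $\mathcal A_k$ converge locally uniformly to $t$ linearly independent classical integrals for $V$. In particular, if each $V_k$ has a nontrivial integral of degree at most $N$, so has $V$.}

\pf By (3) and Lemma 1, an integral of degree at most $N$ is determined by the $N$-jets of its coefficients at the center of the ball. Choose bases with orthonormal jets, and a subsequence along which the jets converge. By (3) and Lemma 1, the parts of degree $N,N-1,\dots,0$ converge in turn. The limits are integrals with orthonormal jets. The last statement follows because the trivial integrals of degree at most $N$ have the basis $H^iP^j$ with $2i+j\leq N$, whatever $V$ and $\hbar$ are.

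\medskip
We write $\alpha,\beta$ for the vectors $\mathbf e_i-\mathbf e_j$, and in sums we take one from each pair $\pm\alpha$. Put $u_\alpha=u(\alpha\cdot x)$, $u'_\alpha=u'(\alpha\cdot x)$ and $\partial_\alpha=\alpha\cdot\partial_p$. For a polynomial $f(p)$ put
$$f_\alpha=f_{ij}=\partial_\alpha f/(\alpha\cdot p)\quad\hbox{for }\alpha=\mathbf e_i-\mathbf e_j.$$

\stmt{Lemma 3}{If $f_{12}=f_{13}=\dots=f_{1n}$, then $f$ is radial.}

\pf The hypothesis says that $\nabla f$ lies in the span of $p$ and $(1,\dots,1)$. So $f$ is invariant under the group $SO(n-1)$ of rotations fixing $(1,\dots,1)$. Since $n-1\geq2$, it is radial.

\medskip
If an integral of (1) has leading form $F_N=f(p)$, then (3) gives
$$F_{N-2}=\sum_\alpha f_\alpha u_\alpha+K,\quad\hbox{with }DK=0.\eqno(5)$$
Put $\delta=\prod_{i<j}(p_i-p_j)$. By Lemma 1, $\delta K$ is a polynomial in $x$ and $p$. If $f$ is symmetric, then the $f_\alpha$ are polynomials, and so is $K$.

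\section{Potentials with few poles}

Exponential interactions were studied by Kozlov and Treshchev [8]. We need one such system, and give a direct proof that it has no extra integral at all.

\stmt{Lemma 4}{Each classical integral for $V=\sum_{j=2}^ne^{x_1-x_j}$ is trivial.}

\pf By the remark after Lemma 1, an integral $F$ is a polynomial in $p$, $x$ and the $E_j=e^{x_1-x_j}$, which we treat as independent variables. Let $F^0$ be its part free of the $E_j$. Then $DF^0=0$. Also $F^0$ contains the leading form, so it determines $F$. Thus $F$ is trivial if and only if $F^0$ is radial.

Suppose $F$ is nontrivial. Let $\theta_l$ be differentiation in $x_l$ with the $E_j$ held fixed. It commutes with $X$. After applying the $\theta_l$ repeatedly, we may suppose that all $\theta_lF$ are trivial. Then the $t_l=\theta_lF^0$ are symmetric in $p$, and $\sum p_lt_l=0$. Transposing two of the $p_l$ shows that the $t_l$ are equal, so they vanish. Hence $F$ is a polynomial in $p$ and the $E_j$ alone, and $F^0=f(p)$.

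Fix distinct $j,k\geq2$. Put $\alpha=\mathbf e_1-\mathbf e_j$ and $\beta=\mathbf e_1-\mathbf e_k$, so that $\alpha\cdot\beta=1$. Write $p=\frac12q\alpha+\eta$ with $\eta\perp\alpha$. Modulo $E_k^2$ and the $E_l$ with $l\neq j,k$, we have $F=A+E_kB$, where $A$ and $B$ are polynomials in $q$, $\eta$ and $h=q^2+4E_j$. In these variables $XF=0$ gives $A_q=0$ and
$$\tfrac12(q^2-h)B_q+(\tfrac12q+\beta\cdot\eta)B=\partial_\beta A=2qA_h+\beta\cdot\partial_\eta A.$$
For $B\neq0$, the degree of the left side in $q$ exceeds that of $B$ by exactly one. Therefore $B=4A_h$, and $\partial_\beta A=4(\beta\cdot p)A_h$. We also have $\partial_\alpha A=4qA_h$. Setting $E_j=0$ gives $f_{1j}=f_{1k}$. By Lemma 3, $f$ is radial, a contradiction.

\medskip
From Wiman-Valiron theory [6] we take the following. Let $g$ be transcendental entire, with maximum modulus $M(r)$ attained at $w_r$, and with central index $\nu=\nu(r)$. As $r\to\infty$ outside a set of finite logarithmic measure, $\nu\to\infty$ and
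$$\nu\leq(\log M(r))^2,\qquad g(w_re^{\zeta/\nu})/g(w_r)\to e^\zeta\ \hbox{ locally uniformly in }\zeta.\eqno(6)$$
For a nonconstant polynomial $g$, (6) holds with $\nu=\deg g$.

\stmt{Theorem A}{Let $u=a\wp_L+v$, with $v$ entire and $v(z+\omega)-v(z)$ a polynomial for each $\omega$ in $L$. If (1) has a nontrivial integral, classical or quantum, then $v$ is a polynomial.}

\pf If $L$ has rank 2, some derivative of $v$ is entire and doubly periodic, and we are done. In the other cases suppose $v$ is not a polynomial. Fix a ball on whose closure $0<|x_i-x_j|<1$ for $i\neq j$. We choose rescalings (4) under which the potential tends on this ball to that of Lemma 4, and the Planck constant tends to $0$. Lemma 2 then gives a contradiction.

If $L=0$, apply (6) to $g=v$, and take
$$x^0=(w_r,0,\dots,0),\qquad\varepsilon=w_r/\nu,\qquad\mu=g(w_r).$$
Since $\nu\to\infty$, the term of the pair $(1,j)$ tends to $e^{x_1-x_j}$. The other terms are $O\big((\nu^2+M(r/2))/M(r)\big)$, which tends to $0$ because $g$ is transcendental.

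If $L$ has rank 1, we may suppose $L=2\pi i\mathbb Z$. Then $v$ is a polynomial plus an even periodic function $g(e^z)+g(e^{-z})$, with $g$ entire and nonconstant. Take
$$x^0=(\log w_r,0,\dots,0),\qquad\varepsilon=1/\nu,\qquad\mu=g(w_r),$$
with the principal logarithm. The polynomial contributes at most a power of $\log r$, which is $o(M(r))$. So the term of the pair $(1,j)$ again tends to $e^{x_1-x_j}$. The other terms are $O(\nu^2/M(r))$.

In both cases $\varepsilon\sqrt\mu\to\infty$, by (6).

\section{Laurent series and periods}

In this section $\hbar=0$ and $u$ is meromorphic in $\C$. Let $\omega$ be a pole, with $u(\omega+s)=cs^{-m}+\cdots$ and $c\neq0$. Put
$$\alpha=\mathbf e_1-\mathbf e_2,\qquad s=x_1-x_2-\omega,\qquad q=p_1-p_2,$$
and let $y$ and $\eta$ be the projections of $x$ and $p$ on $\alpha^\perp$. We call the hyperplane $s=0$ a \emph{wall}. Any other pair of particles would serve equally well.

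Near a general point of the wall, $V=u(\omega+s)+W$ with $W$ holomorphic, and
$$X=\big(q\partial_s-2u'(\omega+s)\partial_q\big)+\eta\cdot\partial_y-\nabla W\cdot\partial_p.\eqno(7)$$
The operator in parentheses annihilates $h=q^2+4u(\omega+s)$. The dominant parts of this operator and of $h$ are
$$X_0=q\partial_s+2mcs^{-m-1}\partial_q\quad\hbox{and}\quad h_0=q^2+4cs^{-m}.$$

\stmt{Lemma 5}{Let $G$ be a polynomial in $q$, $s$, $1/s$ and $\log s$. Suppose that $X_0G=0$, or that $m>2$ and $X_0G$ is a polynomial in $h_0$. Then $G$ is a polynomial in $h_0$.}

\pf We can write $G=A+qB$ uniquely, with $A$ and $B$ polynomials in $h_0$, $s$, $1/s$ and $\log s$. With primes denoting $s$-derivatives at fixed $h_0$,
$$X_0G=qA'+T,\quad\hbox{where }T=(h_0-4cs^{-m})B'+2mcs^{-m-1}B.$$
Under either hypothesis $A'=0$, so it remains to prove $B=0$.

If $T=0$, then for each fixed $h_0\neq0$ the function $B$ is a multiple of $(h_0-4cs^{-m})^{-1/2}$. Since $B$ has no singularity with $s\neq0$, it vanishes.

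Now let $m>2$, let $T$ be independent of $s$, and suppose $B\neq0$. Order the terms of $B$ by the power of $s$, regarding $\log s$ as part of the coefficients. If the highest power were $s^k$ with $k\geq2$, then $T$ would contain $s^{k-1}$. So the lowest power $s^l$ has $l\leq1$. It contributes to $T$ a term in $s^{l-m-1}$, in which the top power of $\log s$ is multiplied by $2c(m-2l)\neq0$. This is a contradiction.

\medskip
Let $\mathcal R$ be the ring of polynomials in $p$, $1/s$ and $\log s$ with coefficients holomorphic near our point of the wall. By the remark after Lemma 1, each branch of an integral lies in $\mathcal R$.

Give the momenta weight $1$, give $s$ weight $-\kappa$ with $\kappa=2/m$, and give $y$ and $\log s$ weight $0$. Expansion in powers of $s$ splits $G$ in $\mathcal R$ into components $G^{[w]}$ of weight $w$, each a finite sum. The largest $w$ that occurs is the \emph{weight} of $G$.

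By (7), $X_0$ raises weights by $1+\kappa$, the operator $\eta\cdot\partial_y$ raises them by $1$, and the rest of $X$ raises them by at most $1$. If $\omega=0$, the rest raises them by less than $1$, since $u$ is even.

\stmt{Lemma 6}{Let $G$ in $\mathcal R$ have degree at most $d$ in $p$, with $G_d$ holomorphic, and let $XG$ have weight at most $d+1$.\\
(i) On the wall, $G_d$ is even in $q$.\\
(ii) If $\omega=0$, $m>2$ and $(XG)^{[d+1]}$ is a polynomial in $h_0$ and $\eta$ with coefficients depending only on $y$, then $\partial_sG_d=0$ on the wall.}

\pf Let $w$ be the weight of $G$. If $w\geq d$, the component of $XG$ of weight $w+1+\kappa$ gives $X_0G^{[w]}=0$. By Lemma 5, $G^{[w]}$ is then a polynomial in $h_0$ and $\eta$ with coefficients depending on $y$. Such a polynomial has degree $w$ in $p$, so $w=d$. In all cases, therefore, $G$ has weight at most $d$, and $G^{[d]}=g(h_0,\eta,y)$ for some $g$, possibly zero. Taking the terms of degree $d$ in $p$ gives $G_d=g(q^2,\eta,y)$ on the wall. This proves (i).

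In case (ii), the component of weight $d+1$ is
$$X_0G^{[d-\kappa]}+\eta\cdot\partial_yG^{[d]}=(XG)^{[d+1]}.$$
By Lemma 5, $G^{[d-\kappa]}$ depends on $s$ and $q$ only as a polynomial in $h_0$, so it contains no positive power of $s$. But it contains the term of $G_d$ which is linear in $s$. That term therefore vanishes.

\stmt{Theorem B}{Let $u$ be meromorphic in $\C$. If (1) has a nontrivial integral, then either $u=a\wp_L+b$ with constants $a,b$, or $u$ is $az^{-2}$ plus a polynomial.}

\pf If $u$ is entire, or has only a double pole at $0$, apply Theorem A with $L=0$. Otherwise, since $u$ is even, it has two distinct poles or a pole at $0$ of order $m>2$. Let $F$ be a reduced integral, of degree $N$.

\medskip
\emph{Step 1: $F_N$ is a symmetric polynomial $f(p)$.} A polynomial annihilated by $D$ is constant along the lines $x+tp$. So it is zero if it vanishes on a wall.

The reflection $(s,q)\mapsto(-s,-q)$ commutes with $D$. By Lemma 6(i) with $G=F$, it does not change $F_N$ on the wall. Hence $F_N$ is invariant under it. For two poles $\omega\neq\omega'$, the product of the two reflections is translation of $x$ by $(\omega-\omega')\alpha$. A periodic polynomial is constant, so $\partial_sF_N=0$. For a pole at $0$ with $m>2$, Lemma 6(ii) gives $\partial_sF_N=0$ on the wall, and hence everywhere.

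This holds for each pair of particles, so $F_N$ depends on $x$ only through $\sum x_i$. Since $DF_N=0$, it does not depend on $x$ at all. By the reflections, it is symmetric in $p$. As $f$ is not radial, Lemma 3 and symmetry give $f_{13}\neq f_{23}$.

\medskip
\emph{Step 2: each pole is a period, up to a polynomial.} Write $f=g(q^2,\eta)$ and put $G=F-g(h,\eta)$. This has degree at most $N-2$. By (5) and (7),
$$G_{N-2}=\sum_{\beta\neq\alpha}f_\beta u_\beta+K\quad\hbox{and}\quad XG=\nabla W\cdot\partial_p\,g(h,\eta).\eqno(8)$$
So $XG$ has weight at most $N-1$, and Lemma 6 applies with $d=N-2$. Let $\tau$ interchange $p_1$ and $p_2$, leaving $x$ fixed. By Lemma 6(i), on the wall $x_1-x_2=\omega$ we have
$$\sum_{k\geq3}(f_{1k}-f_{2k})\big(u(x_2-x_k+\omega)-u(x_2-x_k)\big)=\tau K-K.\eqno(9)$$
The right side is a polynomial, and $f_{13}\neq f_{23}$. Letting only $x_3$ vary, we find that $u(z+\omega)-u(z)$ is a polynomial.

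The set $L$ of poles is thus closed under addition. As $L=-L$, it is a discrete group, and $u$ has the same principal part at all its points.

\medskip
\emph{Step 3: the poles are double.} Take $\omega=0$, and suppose $m>2$. Now $W$ is even in $s$, so (8) gives
$$(XG)^{[N-1]}=\partial_yW|_{s=0}\cdot\partial_\eta g(h_0,\eta).$$
Lemma 6(ii) shows that on the wall $x_1=x_2$,
$$\sum_{k\geq3}(f_{1k}-f_{2k})\,u'(x_2-x_k)=(\partial_{x_2}-\partial_{x_1})K.$$
This makes $u'$ a polynomial, which is absurd. Since $m$ is even, $m=2$. Hence $L\neq0$, and $u=a\wp_L+v$ with $v$ entire. By Step 2 and Theorem A, $v$ is a polynomial.

\medskip
\emph{Step 4: $v$ is constant.} Put $K_1=K+\sum_\beta f_\beta\,v(\beta\cdot x)$. By (9), the polynomial $\tau K_1-K_1$ vanishes on infinitely many parallel walls, so it is zero. The same holds for the other transpositions. Thus $K_1$ is symmetric in $p$ for each fixed $x$.

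Since $DK=0$,
$$\nabla V_1(x)\cdot\nabla f(p)=\sum_ip_i\,\partial_{x_i}K_1,\quad\hbox{where }V_1=\sum_\beta v(\beta\cdot x).$$
Consider the vectors $\xi$ with $\sum\xi_i=0$ for which $\xi\cdot\nabla f=\sum p_ik_i$ with symmetric polynomials $k_i(p)$. They form a subspace invariant under permutations. If $v$ is not constant, this subspace contains some $\nabla V_1(x)\neq0$. By irreducibility it then contains $\alpha$.

From $\partial_\alpha f=\sum p_ik_i$ subtract its image under $\tau$. This gives $2f_{12}=k_1-k_2$, so $f_{12}$ is symmetric. Then $f_{13}=f_{12}=f_{23}$, contrary to Step 1.

\section{Polynomial potentials; Proof of Theorem C}

We use two published results. The first is due to Ayoul and Zung [1]. Suppose a vector field in dimension $2n$ is one of $l$ independent commuting meromorphic vector fields which have $2n-l$ independent common meromorphic integrals. Then the differential Galois group of its variational equation along a nonconstant solution has abelian identity component.

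This applies to a system that is integrable in our sense with integrals $I_1,\dots,I_{2n-l}$ polynomial in $x$ and $p$. Indeed, the Hamiltonian fields of $I_1,\dots,I_l$ generically span the common kernel of the $dI_j$, so one of them can be exchanged for $X$.

The second is due to Morales-Ruiz and Ramis [9]. Let $V$ be a homogeneous polynomial of even degree $k\geq4$, and let $\nabla V(x^0)=x^0\neq0$. Suppose the identity component is abelian for a solution $x=\varphi(t)x^0$ of nonzero energy. Then each eigenvalue of the Hessian of $V$ at $x^0$ has one of the forms
$$j+\tfrac k2j(j-1),\qquad\tfrac{k-1}{2k}+\tfrac k2j(j+1),\qquad-\tfrac18+\tfrac18(\tfrac43+4j)^2,$$
with $j$ in $\mathbb Z$, the last only for $k=4$. Those strictly between $0$ and $k-1$ are
$$1,\quad\tfrac{k-1}{2k},\quad\hbox{and, for }k=4,\quad\tfrac7{72},\quad\tfrac{55}{72}.\eqno(10)$$

\stmt{Lemma 7}{Let $u$ be $az^{-2}$ plus a polynomial of degree $k\geq4$. If (1) is integrable, then so is the system with $u=z^k$, with integrals polynomial in $x$ and $p$.}

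\pf We first bound a dimension. Suppose a space of polynomials of degree at most $C$ generates an algebra of transcendence degree $t$. Choose a $t$-dimensional affine subspace on which a transcendence basis stays independent. Each nonzero element of the algebra divides a nonzero polynomial in that basis, so it has nonzero restriction. The space therefore has dimension at most $(C+1)^t$.

Let $I_1,\dots,I_{2n-l}$ be the given integrals, of degree at most $N$. Let $\mathcal A$ be the space of polynomials of degree at most $d$ in all of them, and $\mathcal A'$ the corresponding space for the first $l$. In (4) take $x^0=0$ and $\varepsilon\to\infty$, with $\mu$ the leading term of $u(\varepsilon)$. The potential tends to $\sum_{i<j}(x_i-x_j)^k$. By Lemma 2, this limit has spaces of integrals $\mathcal B$ and $\mathcal B'$, of dimensions $\binom{d+2n-l}{d}$ and $\binom{d+l}{d}$, with $\mathcal B'$ commuting with both.

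By (3) and Lemma 1, these integrals are polynomials in $x$ and $p$ of degree at most $(k+1)Nd$. For large $d$, the bound above shows that $\mathcal B'$ contains $l$ independent functions and $\mathcal B$ contains $2n-l$. Complete the former to $2n-l$ independent functions using elements of $\mathcal B$.

\stmt{Theorem C}{For $u$ meromorphic in $\C$, the system (1) is integrable exactly in the following cases, where $a,b,c,d$ are constants:\\
(i) $u=a\wp_L+b$;\\
(ii) $u=az^{-2}+b+cz^2$;\\
(iii) $n=3$ and $u=az^{-2}+b+cz^2+dz^4$.}

\pf An integrable system has at least three independent integrals, so it has a nontrivial one. By Theorem B and Lemma 7, necessity follows if we show that $u=z^k$, with $k\geq4$ even, can be integrable only for $n=3$ and $k=4$.

For $1\leq j\leq n-2$, put $j$ particles at $(n-j)t/n$ and the others at $-jt/n$, where $nkt^{k-2}=1$. This configuration $x^0$ satisfies $\nabla V(x^0)=x^0$. If $i$ and $i'$ are two particles of the second group, then $\mathbf e_i-\mathbf e_{i'}$ is an eigenvector of the Hessian, with eigenvalue
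$$jk(k-1)t^{k-2}=j(k-1)/n.$$
These numbers must occur in (10). For $n\geq4$ we may take both $j=1$ and $j=2$, but no number in (10) is twice another. For $n=3$ the eigenvalue $(k-1)/3$ is at least $1$, so it equals $1$, and $k=4$.

Conversely, case (i) is Liouville integrable [11]. In case (ii) we may suppose $c\neq0$, and we use a construction from [11]. Measure the $x_j$ and $p_j$ from their means, and put $\varpi^2=2nc$. Let $\Lambda_\pm$ be the matrices with diagonal entries $p_j\pm i\varpi x_j$ and other entries $i\sqrt a/(x_j-x_k)$. The traces $T_j^\pm$ of $\Lambda_\pm^j$ satisfy $XT_j^\pm=\pm ij\varpi T_j^\pm$. For $2\leq j\leq n$ they are independent, since their leading parts are power sums. The products $(T_j^\pm)^2(T_2^\mp)^j$, together with $P$, therefore supply $2n-2$ independent integrals. All commute with $H$ and $P$, so the system is integrable with $l=2$.

In case (iii), $\sum_{i<j}(x_i-x_j)^4=\frac12\big(\sum_{i<j}(x_i-x_j)^2\big)^2$. So in polar coordinates $\rho,\theta$ for the relative motion, $V=\rho^{-2}\phi(\theta)+\psi(\rho)$. The integrals $H$, $P$ and $p_\theta^2+2\phi(\theta)$ are independent and commute.

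\section{Local potentials; Particles on a circle}

Now $\hbar$ is arbitrary, and $u$ is meromorphic only in a disc about $0$. Let $\Delta(z,y)$ be the determinant in (2) with $z_1=z$, $z_2=y-z/2$ and $z_3=-y-z/2$. Since $u$ is even,
$$\Delta=u'(z)w+2u(z)w_z-\partial_y\big(u(y+\tfrac z2)u(y-\tfrac z2)\big),\eqno(11)$$
where $w=u(y+\frac z2)-u(y-\frac z2)$. An integral of any degree yields a weakened form of (2):

\stmt{Lemma 8}{If (1) has an integral whose leading form $f(p)$ is not radial, then $Q(\partial_z,\partial_y)\Delta=0$ for some nonzero homogeneous polynomial $Q$.}

\pf By Lemma 3 we may suppose $f_{12}\neq f_{13}$. Let $(\alpha,\beta,\gamma)$ be a cyclic permutation of $(\mathbf e_1-\mathbf e_2,\ \mathbf e_2-\mathbf e_3,\ \mathbf e_3-\mathbf e_1)$, and let $\Pi$ be the plane these vectors span. From $\alpha+\beta+\gamma=0$ we get $(\alpha\cdot p)f_\alpha+(\beta\cdot p)f_\beta+(\gamma\cdot p)f_\gamma=0$. It follows that
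$$\rho(p)=(f_\alpha-f_\beta)/(\gamma\cdot p)$$
is the same nonzero rational function for all three permutations.

Choose a real $p^0$ with $\delta(p^0)\neq0$ and $\rho(p^0)\neq0$, a real $\xi^0\neq0$ in $\Pi$ orthogonal to $p^0$, and a skew matrix $S$ with $S\xi^0=p^0$. For a polynomial $G=\sum p^\sigma G_\sigma(x)$ put $G^\flat=\sum(S\partial_x)^\sigma G_\sigma$. Since $S$ is skew, $(DG)^\flat=0$.

By (3) and (5), with sums now over all pairs of particles,
$$DF_{N-4}=\sum_{\alpha,\beta}(\partial_\beta f_\alpha)u_\alpha u'_\beta+\sum_\beta\Big(u'_\beta\,\partial_\beta K-\frac{\hbar^2}{24}u'''_\beta\,\partial_\beta^3f\Big).$$
Multiply by $\delta^2$ and apply $\flat$. The left side becomes $0$.

On the right, set aside the six terms with $\alpha\neq\beta$ both in $\Pi$. Every other term is a sum of polynomials in $x$ times functions of $\alpha\cdot x$ and $\beta\cdot x$, where $\alpha$ and $\beta$ may be equal and do not span $\Pi$. It is annihilated by a power of the derivative in a direction orthogonal to $\alpha$ and $\beta$ but not to $\Pi$. So all these terms are annihilated by $Z(\partial_x)$, for a homogeneous polynomial $Z$ which is not identically zero on $\Pi$.

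On the six remaining terms, a polynomial in $\xi=\partial_x$ acts through its restriction to $\Pi$. For each cyclic permutation above, write $\xi=\lambda\alpha+\mu\beta$ on $\Pi$. The linear forms $\lambda$ and $\mu$ take $u_\alpha u_\beta$ to $u'_\alpha u_\beta$ and $u_\alpha u'_\beta$. For $p=S\xi$ we have $\xi\cdot p=0$, so $\mu=t\,\alpha\cdot p$ and $\lambda=-t\,\beta\cdot p$ with $t$ rational in $\xi$. Since $\alpha\cdot\beta=-1$, we have $\partial_\beta f_\alpha=(\partial_\alpha\partial_\beta f+f_\alpha)/(\alpha\cdot p)$. Therefore
$$\mu\,\partial_\beta f_\alpha+\lambda\,\partial_\alpha f_\beta=t(f_\alpha-f_\beta)=(\lambda-\mu)\rho.$$
The cyclic sum of $(\lambda-\mu)(u_\alpha u_\beta)$ is $-\Delta$. So $\Delta$ is annihilated by the restriction to $\Pi$ of the homogeneous polynomial $Z(\xi)\,(\delta^2\rho)(S\xi)$. This restriction is not zero, by the choice of $S$.

\stmt{Theorem D}{Let $u$ be meromorphic in a disc about $0$. If (1) has an integral, classical or quantum, whose leading form is independent of $x$ and not radial, then $u$ is $a\wp_L$ plus a polynomial.}

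\pf Write the operator of Lemma 8 as $\partial_y^jQ_1$, where $Q_1$ has degree $k$ and contains $\partial_z^k$ with coefficient $1$. Put
$$\tilde w=\partial_y^jw=u^{(j)}(y+\tfrac z2)-u^{(j)}(y-\tfrac z2).$$
By (11),
$$\tilde w\,u^{(k+1)}(z)+\sum_{i=0}^kb_iu^{(i)}(z)+b=0,\eqno(12)$$
where $b$ and the $b_i$ are polynomials in $u$ and its derivatives at $y\pm z/2$.

We first continue $u$, as is commonly done for functional equations like (2). Suppose the largest disc $|z|<R$ to which $u$ extends meromorphically is finite, and let $|z_0|=R$. If $\tilde w(z_0,y)$ is not identically zero for small $y$, fix a general small $y$. Then (12) is a linear differential equation regular at $z_0$, and $u$ extends across $z_0$. Otherwise $u(z)-u(z-z_0)$ is a polynomial on the intersection of the discs $|z|<R$ and $|z-z_0|<R$, and again $u$ extends across $z_0$. This contradicts the choice of $R$. So $u$ is meromorphic in $\C$.

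Let $\omega$ be a pole. If $\partial_y^j\Delta$ had a pole along $z=\omega$, so would $Q_1\partial_y^j\Delta$. Hence, for general $y$,
$$u'(z)\tilde w+2u(z)\tilde w_z\quad\hbox{is holomorphic at }z=\omega.\eqno(13)$$
The most singular term gives $\tilde w(\omega,y)=0$, so $u(z+\omega)-u(z)$ is a polynomial. As before, the poles form a group $L$, and the principal parts are all the same.

At $0$, let $u=cz^{-m}+\cdots$ with $c\neq0$. There $\tilde w=zu^{(j+1)}(y)+O(z^3)$, so the coefficient of $z^{-m}$ in (13) is $(2-m)c\,u^{(j+1)}(y)$. Thus $m=2$, and Theorem A applies. If $u$ has no pole, Theorem A applies with $a=0$ and $L=0$.

\stmt{Theorem E}{Let $u$ be $2\pi$-periodic and meromorphic near $\mathbb{R}$. In both the classical and the quantum case, (1) has a nontrivial integral with coefficients meromorphic near $\mathbb{R}^n$ and $2\pi$-periodic in each variable if and only if $u=a\wp_L+b$.}

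\pf Reduction preserves periodicity, so we may take the integral to be reduced. Its leading form is periodic and, by Lemma 1, polynomial in $x$. Hence it is independent of $x$. By Theorem D, $u=a\wp_L+v$ with $v$ a polynomial. Either $a=0$, or $2\pi$ is a pole of $u$ and lies in $L$. In both cases $v$ is periodic, hence constant.

Conversely, $u=a\wp_L+b$ satisfies (2), by the addition theorem. Then
$$\sum_ip_i^3+3\sum_{i<j}(p_i+p_j)\,u(x_i-x_j)$$
is annihilated by $X$ for every $\hbar$.

\end{document}
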